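\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the $\Sigma_2^P$-completeness of 2-clique-colouring
weakly chordal graphs having no small cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is 2-clique-colourable if its vertices can be coloured red and blue so
that every maximal complete set of two or more vertices receives both colours.
Mac\^edo Filho, Machado and de Figueiredo proved that deciding this property is
$\Sigma_2^P$-complete for weakly chordal graphs, even when all cliques have at
least 3 vertices, which answered a question of Kratochv\'il and Tuza. We give a
short proof of their theorem. It has one reduction and one auxiliary graph, the
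octahedron, and the pigeonhole principle does the work of the other auxiliary
graphs. The same proof allows any fixed lower bound $q\ge 2$ on the size of the
cliques, and the graphs it constructs are $(q,2)$-polar. We also recover the
$\mathcal{NP}$-complete and polynomial levels of their hierarchies.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

All graphs are finite and simple. A set of vertices is \emph{complete} if its
members are pairwise adjacent, and a \emph{clique} is a maximal complete set
with at least two vertices. A \emph{2-clique-colouring} makes each vertex red or
blue and leaves no clique monochromatic. The \emph{2-clique-colouring problem}
asks whether a given graph has such a colouring.

In this paper a \emph{hole} is a chordless cycle on at least five vertices, and
an \emph{antihole} is the complement of a hole. A graph is \emph{weakly chordal}
if none of its induced subgraphs is a hole or an antihole.
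Hayward~\cite{Hayward} proved that weakly chordal graphs are perfect. A graph is
\emph{$(\alpha,\beta)$-polar}~\cite{Chernyak} if its vertex set has a partition
$(A,B)$ in which $A$ induces a disjoint union of complete graphs of order at
most $\alpha$, called \emph{satellites}, and $B$ induces a complete multipartite
graph with parts of size at most~$\beta$.

Duffus et al.~\cite{Duffus} asked whether a bounded number of colours suffices
to clique-colour every perfect graph, and Charbit et al.~\cite{Charbit} showed
that it does not. On the algorithmic side, Kratochv\'il and
Tuza~\cite{Kratochvil} proved 2-clique-colouring $\mathcal{NP}$-complete for
$K_4$-free perfect graphs, and asked about perfect graphs whose cliques all have
size at least~3. The problem was shown to be $\Sigma_2^P$-complete by
Marx~\cite{Marx} for arbitrary graphs and by D\'efossez~\cite{Defossez} for
perfect graphs. Mac\^edo Filho, Machado and de Figueiredo~\cite{MMF} then
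settled the question of Kratochv\'il and Tuza: the problem is
$\Sigma_2^P$-complete even for weakly chordal graphs whose cliques all have size
at least~3.

The proof in~\cite{MMF} has two stages. The first encodes a formula by literal
vertices and implicant vertices, and controls their colours with paths of
two-vertex cliques and with auxiliary graphs $AK$ and $NAS$, of orders 7 and~10.
The second attaches to every two-vertex clique an auxiliary graph $BS$ of
order~17, itself made of a $K_5$ and four copies of an octahedron $BP$.
Recently, Hamada et al.~\cite{Hamada} adapted the first stage to the problem of
minimizing the size of one colour class, with a simpler check of weak
chordality. Their graphs retain $NAS$, have two-vertex cliques and are always
2-clique-colourable, so their argument does not give the theorem above.

We prove the theorem in one stage, with the octahedron as the only auxiliary
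graph. Gluing an octahedron on a triangle forces the triangle to have both
colours, and preserves weak chordality. The obstacle to using nothing else is
that the literal vertices $x$ and $\overline{x}$ must get different colours,
although they are non-adjacent and so lie in no common triangle. We remove the
obstacle by taking five copies of each existential variable, with different
copies joined to each other. Of the five pairwise adjacent vertices
$x^1,x^2,x^3,\overline{x}^4,\overline{x}^5$, three have the same colour. If every
triangle that mixes $x$ with $\overline{x}$ carries an octahedron, these three
must be $x^1,x^2,x^3$, and all the required colours follow. We also observe that
the colours of the implicant vertices need not be forced at all. Writing $q$ and
$2q-1$ for 3 and 5 costs nothing, so we treat every lower bound $q$ on the size
of the cliques at once.

Two ingredients are borrowed. The encoding by literal and implicant vertices
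goes back to Marx~\cite{Marx} and D\'efossez~\cite{Defossez}, and we use it
essentially as in~\cite{MMF,Hamada}. The octahedron is the graph $BP$
of~\cite{MMF}, where it is already glued on triangles of a $K_5$ to build $BS$.
Gluing cobipartite graphs along complete sets, starting from a monochromatic set
given by the pigeonhole principle, is also the method of~\cite{Charbit}. We
prove every property of these ingredients that we need.

Section~\ref{sec:hardness} contains the whole proof of the main theorem.
Section~\ref{sec:polar}, on which that proof does not depend, derives the lower
levels of the hierarchies of~\cite{MMF}. Table~\ref{t:results} collects the
results.

\begin{table}[ht]
\caption{2-clique-colouring of weakly chordal graphs whose cliques all have size
at least~$q$.}
\label{t:results}
\centering
\medskip
\begin{tabular}{|c|c||c|c|}
\hline
\textbf{Class} & \textbf{Fixed $q$} & \textbf{Complexity} & \textbf{Proof}\\
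\hline\hline
$(q,2)$-polar & $q\ge2$ & $\Sigma_2^P$-complete & Theorem~\ref{thm:main}\\
\hline
$(q,1)$-polar & $q=2,3$ & $\mathcal{NP}$-complete~\cite{MMF} &
Theorem~\ref{thm:np}\\
\hline
$(q-1,\beta)$-polar & $q\ge2$ & $\mathcal{P}$ (always colourable) &
Theorem~\ref{thm:p}\\
\hline
\end{tabular}
\end{table}

\section{Complexity of 2-clique-colouring of weakly chordal graphs having no
small cliques}
\label{sec:hardness}

Let $Q$ be a complete set of at least two vertices in a graph $G$. To
\emph{guard} $Q$ is to add a complete set $Q'=\{u' : u\in Q\}$ of new vertices
and to join each $u'$ to all of $Q\setminus\{u\}$. Thus the only non-adjacent
pairs in $Q\cup Q'$ are the pairs $\{u,u'\}$. When $|Q|=3$, the set $Q\cup Q'$
induces an octahedron.

\begin{lemma}
\label{lem:guard}
Let $G'$ arise from $G$ by guarding $Q$.
\begin{enumerate}
\item[(a)] Every clique of $G'$ is a clique of $G$ or has size $|Q|$.
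\item[(b)] A 2-colouring of $G$ extends to a 2-clique-colouring of $G'$ if, and
only if, it is a 2-clique-colouring of $G$ in which $Q$ is not monochromatic.
\end{enumerate}
\end{lemma}

\begin{proof}
If a complete set of $G$ can be extended by $u'$, it can also be extended by
$u$. So the cliques of $G'$ that avoid $Q'$ are exactly the cliques of $G$. The
other cliques lie in $Q\cup Q'$, and are the sets other than $Q$ that take one
vertex from each pair $\{u,u'\}$. This gives~(a).

If $Q$ has both colours, give each $u'$ the colour of $u$; then every new clique
has both colours. If $Q$ is, say, red, then in any extension either $Q'$ is a
blue clique, or some $u'$ is red and $(Q\setminus\{u\})\cup\{u'\}$ is a red
clique. This gives~(b).
\end{proof}

\begin{lemma}
\label{lem:weakly}
Every $(1,2)$-polar graph is weakly chordal, and guarding a complete set
preserves weak chordality.
\end{lemma}

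\begin{proof}
Being $(1,2)$-polar is inherited by induced subgraphs. Suppose then that a hole
or antihole has a partition $(A,B)$ in which $A$ is independent and each vertex
of $B$ has at most one non-neighbour in $B$. In a hole, $|B|\ge3$ because $A$ is
independent. As there is no triangle or 4-cycle, $B$ must induce a path on three
vertices, which leaves an edge inside $A$. In an antihole, $A$ consists of at
most two consecutive vertices of the complementary cycle. So $B$ contains three
consecutive ones, and the middle one has two non-neighbours in $B$. Both cases
are impossible.

Now guard $Q$ in a weakly chordal graph, and suppose that an induced hole or
antihole $H$ appears. It contains some $u'\in Q'$. If $H$ is a hole, it also
contains a vertex $w\notin Q\cup Q'$, since $u'$ has at least two non-neighbours
in $H$. Both arcs of $H$ from $u'$ to $w$ pass through $Q$, which gives a chord.
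Otherwise $H$ is the complement of a cycle $u'v_1v_2\ldots v_k$ with $k\ge5$,
the 5-cycle being self-complementary. Then $v_2,v_3,v_4$ are adjacent to $u'$,
so they lie in $Q\cup Q'$. But $v_3$ is adjacent to neither $v_2$ nor $v_4$, a
contradiction.
\end{proof}

We reduce from the following problem, which is $\Sigma_2^P$-complete by results
of Stockmeyer~\cite{Stockmeyer} and Wrathall~\cite{Wrathall}.

\bigskip
\noindent\fbox{\parbox{0.97\textwidth}{%
\textbf{Problem.} \textsc{QSAT2}\\
\hspace*{1em}\textsf{Instance:} Disjoint sets $X$ and $Y$ of variables, and a
disjunction $\Psi$ of \emph{implicants}, each a conjunction of literals over
$X\cup Y$.\\
\hspace*{1em}\textsf{Question:} Does some assignment of $X$ have the property
that all its extensions to $X\cup Y$ satisfy $\Psi$?}}
\bigskip

\begin{theorem}
\label{thm:main}
Fix $q\ge2$. Deciding 2-clique-colourability is $\Sigma_2^P$-complete for weakly
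chordal $(q,2)$-polar graphs in which every clique has at least $q$ vertices.
\end{theorem}

\begin{proof}
The problem asks whether there is a colouring under which every vertex set fails
to be a monochromatic clique. For a given colouring and set this can be tested
in polynomial time, so the problem is in $\Sigma_2^P$.

\medskip\noindent\emph{Construction.}
Take an instance of \textsc{QSAT2}. Without changing the answer, we may assume
that no implicant contains a literal together with its negation, that
$Y\ne\emptyset$, and that $X$ has a variable $t$ that does not occur in $\Psi$.
Define a graph $G_0$ on a vertex set $B\cup D$ as follows.
\begin{itemize}
\item The set $B$ is made of \emph{pairs}. Each $y\in Y$ gives one pair
$\{y,\overline{y}\}$. Each $x\in X$ gives $2q-1$ pairs $\{x^i,\overline{x}^i\}$,
$1\le i\le 2q-1$, whose vertices are \emph{copies} of the literals $x$ and
$\overline{x}$. Two vertices of $B$ are adjacent unless they form a pair.
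\item The set $D$ is independent and has one vertex for each implicant. This
vertex is adjacent to all of $B$ except the vertices that represent negations of
its literals.
\end{itemize}
Obtain $G$ from $G_0$ by guarding the following complete $q$-subsets of $B$.
\begin{enumerate}
\item[(G1)] For each $x\in X$, every complete $q$-set that consists of copies of
$x$ and copies of $\overline{x}$, with at least one of each.
\item[(G2)] For each literal $\ell$ over $Y$, the set
$\{\ell,\overline{t}^{\,1},\ldots,\overline{t}^{\,q-1}\}$.
\end{enumerate}
Since $q$ is fixed, this takes polynomial time.

We record two facts about $G_0$. A clique has at most one vertex of $D$, and
that vertex has a neighbour in every pair. By maximality,
\begin{equation}
\label{eq:pairs}
\text{every clique of $G_0$ contains exactly one vertex of each pair.}
\end{equation}
For an assignment $\sigma$ of $X\cup Y$, let $K_\sigma$ be the complete set of
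all vertices of $B$ that represent true literals. No vertex of $B$ extends
$K_\sigma$, and a vertex of $D$ extends it exactly when its implicant is true.
Hence
\begin{equation}
\label{eq:false}
\text{$K_\sigma$ is a clique of $G_0$ if, and only if, $\sigma$ falsifies $\Psi$.}
\end{equation}

Call a 2-clique-colouring of $G_0$ \emph{good} if no guarded set is
monochromatic. By Lemma~\ref{lem:guard}(b), applied once for each guarded set,
$G$ is 2-clique-colourable exactly when $G_0$ has a good colouring.

\medskip\noindent\emph{From a solution to a good colouring.}
Let $\tau$ be an assignment of $X$ all of whose extensions satisfy $\Psi$,
chosen with $t$ true. Colour red the copies of the literals true under $\tau$
and all literals over $Y$, and colour the rest of $G_0$ blue. Every guarded set
has both colours. By~\eqref{eq:pairs}, every clique contains a literal over $Y$,
so no clique is blue. A red clique would avoid $D$, so by~\eqref{eq:pairs} it
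would be $K_\sigma$ for an extension $\sigma$ of $\tau$, contrary
to~\eqref{eq:false}.

\medskip\noindent\emph{From a good colouring to a solution.}
Take a good colouring, a variable $x\in X$ and any set
$I\subseteq\{1,\ldots,2q-1\}$ of size $q$. The complete set
\[
\{x^i : i\in I\}\cup\{\overline{x}^j : j\notin I\}
\]
has $2q-1$ vertices, so it has a monochromatic $q$-subset. All its $q$-subsets
except $\{x^i : i\in I\}$ are guarded by (G1). Thus any $q$ copies of $x$ have
the same colour, and so all copies of $x$ do. Each $\overline{x}^j$ has the other
colour, since it forms a guarded set with $q-1$ copies of $x$.

Name the colours so that the copies of $\overline{t}$ are blue. By (G2), all
literals over $Y$ are red. Let $\tau$ make $x\in X$ true exactly when its copies
are red. For every extension $\sigma$ of $\tau$, the set $K_\sigma$ is red and
therefore is not a clique. By~\eqref{eq:false}, $\sigma$ satisfies~$\Psi$.

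\medskip\noindent\emph{The graph $G$ is in the class.}
Since $G_0$ is $(1,2)$-polar, $G$ is weakly chordal by Lemma~\ref{lem:weakly}.
Its cliques have at least $q$ vertices by~\eqref{eq:pairs} and
Lemma~\ref{lem:guard}(a). It is $(q,2)$-polar, the satellites being the single
vertices of $D$ and the added sets~$Q'$.
\end{proof}

Membership in $\Sigma_2^P$ holds for all graphs, and weakly chordal graphs are
perfect. So the case $q=3$ gives Theorems~3 and~13 and Corollary~14
of~\cite{MMF}.

\begin{corollary}[Mac\^edo Filho, Machado and de Figueiredo]
\label{cor:main}
Deciding 2-clique-colourability is $\Sigma_2^P$-complete for weakly chordal
graphs and for perfect graphs. In both classes it remains so when every clique
is required to have at least 3 vertices.
\end{corollary}

\section{Restricting the polar partition}
\label{sec:polar}

We now lower each of the two parameters of the class of $(q,2)$-polar graphs.
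Lowering the second gives the $\mathcal{NP}$-complete levels found
in~\cite{MMF}, and the reductions below use the gadgets of that paper. We start
from the $\mathcal{NP}$-complete problem of deciding whether a 3-uniform
hypergraph has a 2-colouring with no monochromatic edge (\cite{Lovasz}; see
also~\cite{Dinur}).

\begin{theorem}[\cite{MMF}]
\label{thm:np}
For fixed $\alpha$, 2-clique-colouring of $(\alpha,1)$-polar graphs is in
$\mathcal{NP}$. For $q\in\{2,3\}$, it is $\mathcal{NP}$-complete for weakly
chordal $(q,1)$-polar graphs in which every clique has at least $q$ vertices.
\end{theorem}

\begin{proof}
Guess the partition $(A,B)$ and the colouring. A clique other than $B$ consists
of a non-empty subset of a satellite and all its common neighbours in $B$. So in
a graph of order $n$ there are at most $2^\alpha n+1$ sets to test.

For hardness, take a 3-uniform hypergraph with at least one edge, and make its
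vertex set $B$ complete. If $q=3$, guard every hyperedge and apply
Lemmas~\ref{lem:guard} and~\ref{lem:weakly}. If $q=2$, add for every hyperedge
$\{a,b,c\}$ new vertices $u,w$ and edges $ua$, $ub$, $uw$, $wc$. The new cliques
are $\{u,w\}$, $\{w,c\}$ and $\{u,a,b\}$. The first two force $u$ to have the
colour of $c$, so all three can be given both colours exactly when $\{a,b,c\}$
has both. The graph is $(2,1)$-polar. Its complement is then $(1,2)$-polar, so
both are weakly chordal by Lemma~\ref{lem:weakly}. For either value of $q$, the
clique $B$ has both colours as soon as one hyperedge does.
\end{proof}

Lowering the first parameter makes the problem trivial. The next theorem covers
the polynomial levels in~\cite{MMF}, namely split graphs ($\alpha=\beta=1$) and
$(2,1)$-polar graphs with no two-vertex clique. It also shows that the bound $q$
on the satellites in Theorem~\ref{thm:main} cannot be reduced.

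\begin{theorem}
\label{thm:p}
An $(\alpha,\beta)$-polar graph in which every clique has more than $\alpha$
vertices is 2-clique-colourable.
\end{theorem}

\begin{proof}
If $B$ is empty, there is no clique. Otherwise let $P$ be one part of the
complete multipartite graph on $B$. Colour $P$ blue and $B\setminus P$ red.
Colour a satellite red if some vertex of $P$ is adjacent to all of it, and blue
otherwise.

A clique inside $B$ has exactly one vertex in $P$, so it has both colours. Any
other clique $K$ meets a satellite $S$ and lies in $S\cup B$. If $S$ is red, then
$K$ meets $P$, since otherwise a vertex of $P$ adjacent to all of $S$ would
extend $K$. If $S$ is blue, then $K$ meets $B\setminus P$, since otherwise
$|K|>\alpha\ge|S|$ would force $K=S\cup\{p\}$ for some $p\in P$, and $S$ would be
red. In both cases $K$ has both colours.
\end{proof}

\section{Final considerations}
\label{sec:final}

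For $q=2$ and $q=3$, the three levels of the hierarchy now lie within polar
graphs. Among weakly chordal graphs whose cliques all have size at least $q$,
the problem is trivial for $(q-1,1)$-polar graphs, $\mathcal{NP}$-complete for
$(q,1)$-polar graphs, and $\Sigma_2^P$-complete for $(q,2)$-polar graphs.

Complete sets of size $2q-1$ cannot be avoided in a reduction for
Theorem~\ref{thm:main}. A perfect graph without one has a proper colouring with
$2q-2$ colours, and merging these into two groups of $q-1$ leaves no clique of
size at least $q$ monochromatic. Our reduction does guard a number of sets that
is exponential in $q$, and it would be interesting to know how fast $q$ may grow
with the order of the graph while the problem stays $\Sigma_2^P$-complete.

\end{document}
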